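\documentclass[a4paper,12pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\amzv}{\zeta\binom{k_1,\dots,k_r}{\epsilon_1,\dots,\epsilon_r}}

\title{An elementary proof that multiple $s$ values span\\
the alternating multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof of Machida's theorem that the multiple $s$ values
with entries in $\{1,2\}$ span the alternating multiple zeta values over $\Q$.
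The proof uses neither motives nor a Zagier-type evaluation.
It also shows that the coefficients can be chosen with odd denominators
once each value of depth $r$ is multiplied by $2^r$.
\end{abstract}

\section{Introduction}
Let $\kk=(k_1,\dots,k_r)$ be an index, that is, a tuple of positive integers.
Its weight is $k_1+\dots+k_r$ and its depth is $r$. If $k_r\ge2$, the number
\[
\zeta(\kk)=\sum_{0<n_1<\dots<n_r}\frac{1}{n_1^{k_1}\cdots n_r^{k_r}}
\]
is called a multiple zeta value (MZV).
Hoffman (\cite{Hoffman}) predicted that the MZVs with entries in $\{2,3\}$ span all MZVs over $\Q$.
Brown (\cite{Brown}) confirmed this by combining mixed Tate motives with
Zagier's evaluation of $\zeta(2,\dots,2,3,2,\dots,2)$ (\cite{Zagier}).
Elementary methods came later.
Hirose--Maesaka--Seki--Watanabe (\cite{HMSW}) used finite sums to write each MZV
as a $\Z$-linear combination of MZVs with no entry equal to $1$.
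Hirose (\cite{Hirose}) then derived Hoffman's conjecture, with odd denominators,
from confluence relations; see also Seki's exposition (\cite{Seki}).

Inserting signs $\epsilon_i\in\{\pm1\}$, subject to $(k_r,\epsilon_r)\ne(1,1)$,
gives the alternating multiple zeta values (AMZVs)
\[
\amzv=\lim_{N\to\infty}\sum_{0<n_1<\dots<n_r<N}
\frac{\epsilon_1^{n_1}\cdots\epsilon_r^{n_r}}{n_1^{k_1}\cdots n_r^{k_r}}.
\]
Deligne (\cite{Deligne}) showed by motivic methods that the AMZVs of weight $w$ span a
$\Q$-vector space of dimension at most the Fibonacci number $F_{w+1}$, where $F_1=F_2=1$.
Hirose--Sato (\cite{HS}) reproved this bound with confluence relations of level two,
using generators whose entries are unbounded.
Generators of Hoffman type were found by Charlton (\cite{Charlton}), who used regularized
multiple $t$ values with entries in $\{1,2\}$.
To avoid regularization, Machida (\cite{Machida}) introduced the multiple $s$ values (M$s$Vs)
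\begin{equation}\label{eq:s}
s(\kk)=\sum_{\substack{\epsilon_i\in\{\pm1\}\ (k_i>1)\\ \epsilon_i=-1\ (k_i=1)}}\amzv
\end{equation}
and obtained the following result.

\begin{thm}[{\cite[Theorem 1.1]{Machida}}]\label{thm:Q}
The numbers $s(k_1,\dots,k_r)$ with all $k_i\in\{1,2\}$ span the $\Q$-vector space
generated by the AMZVs.
\end{thm}

The proof in \cite{Machida} follows Brown's strategy.
It establishes two Zagier-type evaluations by complex analysis, lifts them to motivic AMZVs,
computes the motivic coaction on M$s$Vs, and shows that the resulting matrices are invertible modulo $2$.
It rests on the theory of mixed Tate motives over $\Z[1/2]$, and it also yields
a motivic analogue of Theorem~\ref{thm:Q}, which we do not consider here.

We prove Theorem~\ref{thm:Q} directly, in a sharper form.
For $w\ge1$, define two subgroups $S_w\subseteq\Lambda_w$ of $\mathbb{R}$ by
\begin{align*}
\Lambda_w&=\Bigl\langle\, 2^r\amzv \Bigm| k_1+\dots+k_r=w,\ (k_r,\epsilon_r)\ne(1,1)\Bigr\rangle_{\Z},\\
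S_w&=\bigl\langle\, 2^r s(k_1,\dots,k_r)\bigm| k_1+\dots+k_r=w,\ k_i\in\{1,2\}\bigr\rangle_{\Z}.
\end{align*}

\begin{thm}\label{thm:main}
For every $w\ge1$, the index of $S_w$ in $\Lambda_w$ is finite and odd.
\end{thm}

The proof consists of three inclusions
\[
\Lambda_w\subseteq M_w\subseteq M'_w\subseteq S_w+2\Lambda_w.
\]
Here $M_w$ is generated by nested sums of products of factors $(2/n)^k$ with parity conditions on $n$,
and $M'_w$ by those in which every factor of weight one is the alternating factor $2(-1)^n/n$.
The first inclusion is a change of variables, and the third is read off from the definitions.
The second comes from a recurrence for a finite product in a noncommutative ring.
The only fact about AMZVs that we assume, besides their convergence, is their expression as iterated integrals.

We borrow several ideas.
The normalization by $2^r$ and the reduction modulo $2$ are those of \cite{HS}.
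Removing the entries $1$ and then reducing modulo $2$ is also the plan of \cite{Hirose,Seki} for MZVs.
The change of variables is classical; for instance, it gives the duality of multiple $T$ values (\cite{KT}).
The second inclusion is a level two analogue of the main theorem of \cite{HMSW}.
(That paper also points to Ecalle's ``unit-cleansing'', which covers colored MZVs with rational coefficients.)
Our finite sums are modeled on the sums $\zeta^{\diamondsuit}_N$ of \cite{HMSW},
and the idea of comparing $N$ with $N+1$ is taken from there.
We replace their difference calculations by the exchange of two adjacent factors in a product,
a device familiar from isomonodromy transformations of difference equations (\cite{Borodin}).

Section~\ref{sec:mixed} defines $M_w$ and $M'_w$ and proves the first and third inclusions.
Section~\ref{sec:drop} proves the second.
Section~\ref{sec:main} deduces Theorems~\ref{thm:Q} and~\ref{thm:main},
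together with their analogues for multiple $\bar s$ values.

\section{Multiple $s$ values and multiple mixed values}\label{sec:mixed}
In this section, we compare AMZVs and M$s$Vs with nested sums whose variables have prescribed parities.
Up to powers of $2$, such sums are the multiple mixed values of \cite{XZ}.
For $k\ge1$ and $e\in\Z/2\Z$, define functions of a positive integer $n$ by
\[
h_{k,e}(n)=\begin{cases}(2/n)^k&\text{if } n\equiv e \pmod 2,\\ 0&\text{otherwise},\end{cases}
\qquad g=h_{1,0}-h_{1,1}.
\]
Equivalently,
\begin{equation}\label{eq:letters}
h_{k,e}(n)=2^{k-2}\Bigl(\frac{2}{n^k}+(-1)^e\,\frac{2(-1)^n}{n^k}\Bigr),
\qquad g(n)=\frac{2(-1)^n}{n}.
\end{equation}
We give $h_{k,e}$ weight $k$ and $g$ weight $1$; the weight of a tuple is the sum of the weights of its entries.
Put
\[
\UU=\{h_{k,e}\mid k\ge1,\ e\in\Z/2\Z\},\qquad
\VV=\{g\}\cup\{h_{k,e}\mid k\ge2,\ e\in\Z/2\Z\}.
\]
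For functions $f_1,\dots,f_r$ on the positive integers, we write
\[
Z_N(f_1,\dots,f_r)=\sum_{0<n_1<\dots<n_r<N}f_1(n_1)\cdots f_r(n_r),
\]
and we denote the limit as $N\to\infty$ by $Z(f_1,\dots,f_r)$.
If all $f_i\in\UU\cup\VV$ and $f_r\in\VV$, then by \eqref{eq:letters} this limit exists
and is a linear combination of AMZVs.

\begin{dfn}
Let $M_w$ be the group generated by the numbers $Z(f_1,\dots,f_r)$ of weight $w$ with
$f_1,\dots,f_{r-1}\in\UU$ and $f_r\in\VV$.
Let $M'_w$ be the group generated by the numbers $Z(f_1,\dots,f_r)$ of weight $w$ with
$f_1,\dots,f_r\in\VV$.
\end{dfn}

\begin{prop}\label{prop:mod2}
We have $M'_w\subseteq S_w+2\Lambda_w$.
\end{prop}

\begin{proof}
Let $f_1,\dots,f_r\in\VV$ have weights $k_1,\dots,k_r$ with sum $w$, and put $\nu=\sum_{k_i\ge2}(k_i-2)$.
By \eqref{eq:letters},
\[
Z(f_1,\dots,f_r)=2^{\nu}
\sum_{\substack{\epsilon_i\in\{\pm1\}\ (k_i>1)\\ \epsilon_i=-1\ (k_i=1)}}\pm\,2^r\amzv.
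\]
If some $k_i\ge3$, then $\nu\ge1$ and this number lies in $2\Lambda_w$.
Otherwise $\nu=0$, and it is congruent to $2^rs(k_1,\dots,k_r)$ modulo $2\Lambda_w$.
\end{proof}

\begin{prop}\label{prop:dual}
We have $\Lambda_w\subseteq M_w$.
\end{prop}

\begin{proof}
Let $\xi=2^r\amzv$ have weight $w$.
Put $\eta_i=\epsilon_i\cdots\epsilon_r$, and let $(a_1,\dots,a_w)$ be obtained from
$(\eta_1,\dots,\eta_r)$ by inserting $k_i-1$ zeros after each $\eta_i$.
Then $a_1\ne0$ and $a_w\ne1$.
The standard integral formula (see, e.g., \cite{BBBL}) reads
\[
\xi=(-2)^r\int_{0<t_1<\dots<t_w<1}\ \prod_{j=1}^{w}\frac{dt_j}{t_j-a_j}.
\]
Attach a factor $2$ to each of the $r$ forms with $a_j\ne0$, and substitute $t=(1-u)/(1+u)$.
Up to sign, the forms
\[
\frac{dt}{t},\quad\frac{2\,dt}{t-1},\quad\frac{2\,dt}{t+1}
\qquad\text{become}\qquad
\frac{2\,du}{1-u^2},\quad\frac{2\,du}{u(1+u)},\quad\frac{2\,du}{1+u}.
\]
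These are the forms
\[
\omega_c=\Bigl(c_0+\frac{c_1u+c_2u^2}{1-u^2}\Bigr)\frac{2\,du}{u}
\]
for $(c_0,c_1,c_2)=(0,1,0)$, $(1,-1,1)$ and $(0,1,-1)$, respectively.
The substitution reverses the interval $(0,1)$.
Hence $\pm\xi$ is the limit as $u\to1^-$ of a function obtained from the constant $1$ by
$w$ successive operations $L\mapsto\int_0^uL\,\omega_c$.
The first operation has $c_0=0$ because $a_w\ne1$, and the last has $c_1+c_2=0$ because $a_1\ne0$.

For $0\le u<1$, put
$L(f_1,\dots,f_d)=\sum_{0<n_1<\dots<n_d}f_1(n_1)\cdots f_d(n_d)\,u^{n_d}$.
Termwise integration shows that the first operation produces $L(c_2h_{1,0}+c_1h_{1,1})$, and that
\[
\int_0^uL(\dots,h_{k,e})\,\omega_c
=c_0\,L(\dots,h_{k+1,e})+L(\dots,h_{k,e},\,c_2h_{1,e}+c_1h_{1,e+1}).
\]
So after $j$ operations we have a $\Z$-linear combination of series $L(f_1,\dots,f_d)$
of weight $j$ with all $f_i\in\UU$.
In the last operation $c_2h_{1,e}+c_1h_{1,e+1}=\pm g$, and $h_{k+1,e}$ always belongs to $\VV$.
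The final function is therefore a $\Z$-linear combination of series $L(f_1,\dots,f_d)$ of weight $w$ with
$f_1,\dots,f_{d-1}\in\UU$ and $f_d\in\VV$.
By Abel's theorem, each of them tends to $Z(f_1,\dots,f_d)\in M_w$ as $u\to1^-$.
\end{proof}

\section{Elimination of the non-alternating ones}\label{sec:drop}
This section is devoted to the remaining inclusion.

\begin{thm}\label{thm:drop}
We have $M_w\subseteq M'_w$.
\end{thm}

We work with generating series.
Let $A$ be the ring of polynomials over $\Z$ in noncommuting letters $p_{k,e}$
($k\ge1$, $e\in\Z/2\Z$), where $p_{k,e}$ has weight $k$.
Let $\widehat A$ be the ring of formal series in the same letters with rational coefficients.
Linear maps $A\to\widehat A$ that do not lower the weight are extended termwise to $\widehat A$.
Put
\[
z=p_{1,0}+p_{1,1},\qquad J=\widehat A\,z.
\]
A series lies in the left ideal $J$ if and only if all its homogeneous components do.
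For $n\ge1$, define
\[
P(n)=1+\sum_{k\ge1}\Bigl(\frac2n\Bigr)^kp_{k,\,n\bmod2},\qquad
R(n)=\begin{cases}(1-2z/n)^{-1}&\text{if $n$ is even},\\ 1&\text{if $n$ is odd}.\end{cases}
\]
The coefficient of $p_{k_1,e_1}\cdots p_{k_r,e_r}$ in $P(1)\cdots P(N-1)$ is
$Z_N(h_{k_1,e_1},\dots,h_{k_r,e_r})$.
We modify this product by setting $G_1=1$ and
\[
G_N=R(N-1)P(1)\cdot R(N-2)P(2)\cdots R(1)P(N-1).
\]
We first check that the inserted factors do not affect the limits we need.

\begin{prop}\label{prop:limit}
Let $Z(f_1,\dots,f_r)$ be one of the generators of $M_w$.
There is a linear map $\lambda\colon\widehat A\to\Q$, depending only on the component of weight $w$, such that
\[
\lambda(A)\subseteq\Z,\qquad\lambda(J)=0,\qquad\lim_{N\to\infty}\lambda(G_N)=Z(f_1,\dots,f_r).
\]
\end{prop}

\begin{proof}
Write $f_i=h_{k_i,e_i}$ for $i<r$, and put $v=p_{k_1,e_1}\cdots p_{k_{r-1},e_{r-1}}$.
If $f_r=h_{k,e}$ with $k\ge2$, let $\lambda$ be the coefficient of $vp_{k,e}$.
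If $f_r=g$, let $\lambda$ be the coefficient of $vp_{1,0}$ minus that of $vp_{1,1}$.
In both cases $\lambda(A)\subseteq\Z$ and $\lambda(J)=0$.

Expand $G_N$. The $i$-th letter of a word comes from a factor $P(n_i)$ or $R(N-n_i)$;
let $I$ be the set of positions of the second kind.
The terms whose last letter comes from a factor $R$ add up to an element of $J$. Hence
\[
\lambda(G_N)=\sum_{I\subseteq\{i<r\,\mid\,k_i=1\}}\
\sum_{\substack{0<n_1\le\dots\le n_r<N\\ n_i<n_{i+1}\ (i<r,\ i\notin I)}}\
\prod_{i\in I}h_{1,0}(N-n_i)\prod_{i\notin I}f_i(n_i).
\]
The term $I=\emptyset$ is $Z_N(f_1,\dots,f_r)$.
Suppose that $I$ contains an element $j$.
Since $f_r\in\VV$, we have $\sum_{m\le n<N}f_r(n)=O(1/m)$ uniformly in $N$.
So the sum over $n_r$ is $O(1/n_{r-1})$, and hence $O(1/n_j)$.
Now take absolute values and drop the inequalities among $n_1,\dots,n_{r-1}$.
Each variable other than $n_j$ contributes $O(\log N)$, so the term indexed by $I$ is
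\[
O\Biggl((\log N)^{r-2}\sum_{0<n<N}\frac{1}{n(N-n)}\Biggr)=O\Bigl(\frac{(\log N)^{r-1}}{N}\Bigr).
\]
This tends to $0$.
\end{proof}

To pass from $G_N$ to $G_{N+1}$, we construct a substitution that exchanges the two factors in each pair $R(N-n)P(n)$.
Fix $e\in\Z/2\Z$, abbreviate $p_{k,e}$ to $p_k$, and let $x$ be a central variable.
Define $q_1,q_2,\ldots\in A[[x]]$ by the equations
\begin{equation}\label{eq:q}
q_k=p_k+x\,(q_{k+1}-p_{k+1}+q_kz-\tilde z\,p_k),\qquad\text{where }\tilde z=z+q_1-p_1.
\end{equation}
These express the coefficient of $x^j$ in $q_k$ through coefficients of lower powers of $x$.
By induction on $j$, there is a unique solution, and the coefficient of $x^j$ in $q_k$ is homogeneous of weight $k+j$.
The solution begins with
\begin{equation}\label{eq:first}
q_k=p_k+x\,(p_kz-zp_k)+O(x^2).
\end{equation}

\begin{dfn}
Let $\tau_e\colon A\to A[[x]]$ be the ring homomorphism that sends $p_{k,e}$ to $q_k$
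and fixes $p_{k,e+1}$ for all $k$; thus $\tau_e(z)=\tilde z$.
For a positive integer $N\equiv e\pmod 2$, let $T_N\colon\widehat A\to\widehat A$ be the ring homomorphism
obtained from $\tau_e$ by setting $x=2/N$.
Define a linear map $\Phi_N\colon\widehat A\to\widehat A$ by
\[
\Phi_N(X)=R(N)\,T_N(X)\,P(N).
\]
\end{dfn}

\begin{prop}\label{prop:rec}
For $N\ge1$, we have $\Phi_N(G_N)=G_{N+1}$ and $\Phi_N(J)\subseteq J$.
\end{prop}

\begin{proof}
Let $e$ be the class of $N$, and let $y$ be another central variable. Then
\[
\Bigl(1+\sum_{k\ge1}q_ky^k\Bigr)\Bigl(\frac1x-\frac1y-z\Bigr)
=\Bigl(\frac1x-\frac1y-\tilde z\Bigr)\Bigl(1+\sum_{k\ge1}p_ky^k\Bigr).
\]
Indeed, the coefficients of $y^{-1}$ are both $-1$, those of $y^0$ agree by the definition of $\tilde z$,
and those of $y^k$ with $k\ge1$ agree by \eqref{eq:q}.
For a positive integer $n\equiv N\pmod 2$, setting $x=2/N$ and $y=2/n$ gives
\begin{equation}\label{eq:exchange}
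T_N(P(n))\Bigl(\frac{N-n}{2}-z\Bigr)=\Bigl(\frac{N-n}{2}-T_N(z)\Bigr)P(n).
\end{equation}
If $n<N$, we divide by $(N-n)/2$ and rearrange to get
\[
T_N\bigl(R(N-n)P(n)\bigr)=P(n)R(N-n).
\]
This also holds when $0<n<N$ and $N-n$ is odd, since then $R(N-n)=1$ and $T_N$ fixes $P(n)$.
Therefore
\[
\Phi_N(G_N)=R(N)\cdot P(1)R(N-1)\cdots P(N-1)R(1)\cdot P(N)=G_{N+1}.
\]
For $n=N$, equation \eqref{eq:exchange} says that $T_N(z)P(N)=T_N(P(N))\,z$.
Hence $\Phi_N(Xz)=R(N)\,T_N(X)\,T_N(P(N))\,z\in J$ for all $X\in\widehat A$.
\end{proof}

For $X\in A$, each of the three factors of $\Phi_N(X)$ is the value at $x=2/N$ of an element of $A[[x]]$
that depends on $N$ only through its class $e$ modulo $2$.
Collecting powers of $x$, we obtain
\begin{equation}\label{eq:Phi}
\Phi_N=\id+\sum_{k\ge1}\ \sum_{e\in\Z/2\Z}h_{k,e}(N)\,D_{k,e},
\end{equation}
where $D_{k,e}\colon A\to A$ is a $\Z$-linear map that raises the weight by $k$ and does not depend on $N$.

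\begin{prop}\label{prop:cancel}
Each $D_{k,e}$ preserves $J$, and $D_{1,1}=-D_{1,0}$ on $\widehat A/J$.
\end{prop}

\begin{proof}
If $X\in J$ is homogeneous and $N\equiv e\pmod2$, then $D_{k,e}(X)$ is a homogeneous component of $\Phi_N(X)\in J$.
This proves the first assertion.
Let $\delta_e(X)$ be the coefficient of $x$ in $\tau_e(X)$. Then $\delta_e$ is a derivation of $A$, and
\[
D_{1,0}(X)=zX+\delta_0(X)+Xp_{1,0},\qquad D_{1,1}(X)=\delta_1(X)+Xp_{1,1}.
\]
By \eqref{eq:first}, the derivations $\delta_0+\delta_1$ and $X\mapsto Xz-zX$ agree on every letter, so they are equal.
Thus $D_{1,0}(X)+D_{1,1}(X)=2Xz\in J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:drop}]
For $b\in\VV$, put $D_b=D_{1,0}$ if $b=g$, and $D_b=D_{k,e}$ if $b=h_{k,e}$.
By \eqref{eq:Phi} and Proposition~\ref{prop:cancel},
\[
\Phi_N=\id+\sum_{b\in\VV}b(N)\,D_b\qquad\text{on }\widehat A/J.
\]
By Proposition~\ref{prop:rec}, we have $G_N=\Phi_{N-1}\cdots\Phi_2\Phi_1(1)$.
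Expanding this composition gives
\[
G_N\equiv1+\sum_{d\ge1}\ \sum_{b_1,\dots,b_d\in\VV}Z_N(b_1,\dots,b_d)\,D_{b_d}\cdots D_{b_1}(1)\pmod J.
\]
Take a generator $Z(f_1,\dots,f_r)$ of $M_w$, and apply the map $\lambda$ of Proposition~\ref{prop:limit}.
Only the finitely many tuples $(b_1,\dots,b_d)$ of weight $w$ contribute.
Letting $N\to\infty$, we find
\begin{equation}\label{eq:drop}
Z(f_1,\dots,f_r)=\sum_{\substack{d\ge1,\ b_1,\dots,b_d\in\VV\\ \text{of total weight }w}}
\lambda\bigl(D_{b_d}\cdots D_{b_1}(1)\bigr)\,Z(b_1,\dots,b_d).
\end{equation}
The coefficients are integers because $D_{b_d}\cdots D_{b_1}(1)\in A$.
So the right-hand side belongs to $M'_w$.
\end{proof}

\begin{exa}
In weight two, we have
\[
D_{1,0}D_{1,0}(1)\equiv p_{1,0}^2,\qquad D_{2,0}(1)\equiv zp_{1,0}+p_{2,0},\qquad D_{2,1}(1)\equiv p_{2,1}\pmod J.
\]
Hence \eqref{eq:drop} gives $Z(h_{1,0},g)=Z(g,g)+Z(h_{2,0})$, which is the known relation
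\[
\zeta\binom{1,\ 1}{1,-1}=\zeta\binom{1,\ 1}{-1,-1}+\frac{\zeta(2)}{2}.
\]
\end{exa}

\section{Proof of the main theorem}\label{sec:main}
We now put the three inclusions together.

\begin{proof}[Proof of Theorems~\ref{thm:Q} and~\ref{thm:main}]
Proposition~\ref{prop:dual}, Theorem~\ref{thm:drop} and Proposition~\ref{prop:mod2} give
\[
\Lambda_w=S_w+2\Lambda_w.
\]
Thus multiplication by $2$ is surjective on the abelian group $\Lambda_w/S_w$.
This group is finitely generated, since there are only finitely many AMZVs of weight $w$.
It is therefore finite of odd order, which is Theorem~\ref{thm:main}.
In particular, every AMZV of weight $w$ has a nonzero integer multiple in $S_w$, and Theorem~\ref{thm:Q} follows.
\end{proof}

There are $F_{w+1}$ indices of weight $w$ with entries in $\{1,2\}$,
so the argument also recovers Deligne's bound.
Moreover, it depends only on the classes of the generators modulo $2\Lambda_w$,
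which gives further generating sets.

\begin{cor}
Theorems~\ref{thm:Q} and~\ref{thm:main} remain true if each term on the right-hand side of \eqref{eq:s}
is multiplied by an arbitrary odd integer.
In particular, they hold for the multiple $\bar s$ values of \cite{Machida},
which correspond to the multipliers $\epsilon_1\cdots\epsilon_r$.
\end{cor}

\begin{proof}
Such a modification changes $2^rs(\kk)$ by an element of $2\Lambda_w$,
so it preserves the equality $\Lambda_w=S_w+2\Lambda_w$.
\end{proof}

\end{document}
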